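\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{parraf}[thm]{}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{thm}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\FC}{\mathfrak C}
\newcommand{\FP}{\mathfrak P}
\newcommand{\FQ}{\mathfrak Q}
\newcommand{\FT}{\mathfrak T}
\newcommand{\FX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\E}{\mathsf E}
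\newcommand{\T}{\mathsf T}
\newcommand{\art}{\mathsf{Art}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Deformation of formal completions]{Deformation of formal completions through holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformations of the formal completion of $\PP^n$ along a connected closed subset $Y$ of positive dimension, with arbitrary singularities, whenever the deformation functor has a hull. This happens exactly when $Y$ has formal depth at least two. The deformations then correspond to representations in $\PGL_{n+1}$ of a fundamental group: that of the punctured cone over $Y$ in the complex case, and the \'etale fundamental group of $Y$ in positive and mixed characteristic. No nontrivial deformation is algebraizable. More generally, for $X$ finite over $\PP^n$ and of sufficient depth, a polarized deformation of the completion of $X$ is the same as a polarized deformation of $X$ with an action of this group.
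\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to compute, to all orders, the deformations of the formal neighborhood of a projective variety. These neighborhoods are the basic global examples of formal schemes that are not adic over their base.

P\'erez Rodr\'{\i}guez \cite{P} constructed a cotangent complex $\widehat{\CL}$ for pseudo finite type morphisms of formal schemes and proved that it controls their deformations, with a view to the cohomology of singular varieties. Her theory places first order deformations and obstructions in the groups $\ext^i(\widehat{\CL},\CO)$. It does not say when these groups are finite-dimensional, what the resulting moduli are, or what they measure. We answer these questions for the completion $\FP$ of $\PP^n$ along a closed subset $Y$, which is the formal scheme through which Hartshorne \cite{H2} defines the de Rham cohomology of $Y$.

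The linear theory of $\FP$ is classical. Hironaka and Matsumura \cite{HM} determined its meromorphic functions. Ogus \cite{O1}, \cite{O2} expressed its coherent cohomology in low degrees through the de Rham cohomology of $Y$ and applied this to Picard groups. Hartshorne and Speiser \cite{HS} treated characteristic $p$, and Faltings \cite{F1}, \cite{F2} algebraized formal vector bundles. These works are the closest to ours, and the first order case of our result for $\FP$ follows from \cite{O1} and \cite{HS}. On the nonlinear side, Falla Luza, Loray and Pereira \cite{FLP} constructed non-algebraic neighborhoods as leaf spaces of foliations. We know of no earlier classification of the deformations of $\FP$.

Let $k$ be $\CC$ or an algebraically closed field of characteristic $p>0$. Let $Y\subsetneq\PP^n_k$ be closed, connected and of positive dimension, and let $C$ be the affine cone over $Y$ minus its vertex. Put
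\[
\Gamma=\pi_1(C(\CC))\ \text{ if } k=\CC,\qquad
\Gamma=\pi_1^{\text{\'et}}(Y)\ \text{ if } \operatorname{char}k=p .
\]
We write $\delta(Y)$ for the formal depth of $Y$ (see \ref{depth}). It is at least $2$ for every normal variety of dimension at least $2$. Consider a finite morphism $f\colon X\to\PP^n$, for instance a closed immersion. Put $L=f^*\CO(1)$, and let $(\FX,\CL)$ be the completion of $(X,L)$ along $f^{-1}(Y)$. Our main result (Theorem \ref{main}) says that if
\[
\depth X+\delta(Y)\ge n+2,
\]
then over every Artin base, including those of mixed characteristic, there is an equivalence of groupoids
\[
\left\{\begin{array}{c}\text{deformations}\\ \text{of }(\FX,\CL)\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{deformations of $(X,L)$ with an action of $\Gamma$}\\ \text{that is trivial on the closed fiber}\end{array}\right\}.
\]
There is no other restriction on the singularities of $X$ or $Y$. In characteristic $p$ the line bundles may be omitted. We call the action the \emph{holonomy} of the deformation, by analogy with the Ehresmann--Thurston principle \cite{Go}. In that principle a geometric structure is given in advance. Here the deformation is an abstract formal scheme, and the structure has to be recovered from it.

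\vspace{10pt}

The paper is organized as follows. Section \ref{s1} fixes notation and collects the facts on flatness and local cohomology that we need.

In Section \ref{s2} we attach to the unipotent quotients of $\Gamma$ a tower of torsors over $\FP$, in the spirit of Nori \cite{N}. Its essential property is that it extends canonically to every polarized deformation of $\FX$. Section \ref{s3} shows that, in degrees $0$ and $1$, the tower over $\FX$ has the same coherent cohomology as $X$.

Section \ref{s4} contains the main theorem. A deformation of $X$ is recovered from the sections on the tower, much as Schlessinger \cite{S} recovers a deformation of a singularity from its punctured spectrum. The inverse construction is a quotient by a diagonal action.

Section \ref{s5} is concerned with $X=\PP^n$. We prove:
\begin{itemize}
\item \textbf{existence of a hull} (Corollary \ref{hull}): the deformation functor of $\FP$ has a hull if, and only if, $\delta(Y)\ge2$, and the hull is then the framed deformation ring of the trivial representation $\Gamma\to\PGL_{n+1}$;
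\item \textbf{algebraization} (Corollary \ref{alg}): in that case a deformation of $\FP$ is the completion of a scheme if, and only if, its holonomy is trivial;
\item \textbf{equations} (Corollary \ref{quad}): for a complex manifold $Y$ of dimension at least $2$, with hyperplane class $h$, the hull is given by the cone of all $a\in\h^1(Y,\CC)\otimes\mathfrak{sl}_{n+1}$ such that $[a,a]\in h\otimes\mathfrak{sl}_{n+1}$;
\item \textbf{universality} (Corollary \ref{univ}): every finitely presented group occurs, already for unions of coordinate subspaces.
\end{itemize}

These results concern infinitesimal deformations. They do not settle the algebraization problem for arbitrary neighborhoods with ample normal bundle \cite[Question 1.1]{FLP}.

\section{Preliminaries on formal completions}\label{s1}

If $k=\CC$, put $\Lambda=\FF=\CC$. If $\operatorname{char}k=p$, let $\Lambda$ be the ring of Witt vectors of $k$ and put $\FF=\FF_p$. We denote by $\art$ the category of local Artin $\Lambda$-algebras $(A,\fm)$ with residue field $k$. Formal schemes are noetherian, and $\FT_\red$ is the reduced scheme of definition of $\FT$.

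\begin{parraf}\label{defs}
Let $\FX$ be of pseudo finite type over $k$. A \emph{deformation} of $\FX$ over $A\in\art$ is a flat formal $A$-scheme $\FX_A$ with an identification $\FX_A\otimes_Ak=\FX$. It is of pseudo finite type over $A$. Deformations form a groupoid $\Def_\FX(A)$, whose arrows are the isomorphisms inducing the identity on $\FX$. For an invertible sheaf $\CL$ we define in the same way the groupoid $\Def_{\FX,\CL}(A)$ of pairs $(\FX_A,\CL_A)$. We use the following results.
\begin{enumerate}
\item A square zero extension of a formal scheme by a coherent module, taken in ringed spaces, is a formal scheme \cite[Proposition 4.2]{P}.
\item If $\FX$ is smooth with tangent sheaf $T_\FX$, its deformations are locally trivial, and those over $k[\epsilon]$ are classified by $\ext^1(\widehat{\CL}_{\FX/k},\CO_\FX)=\h^1(\FX,T_\FX)$ \cite[Corollary 4.4, Proposition 5.1]{P}.
\end{enumerate}
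\end{parraf}

\begin{lem}\label{flat}
Let $F$ be a flat sheaf of $A$-modules, or a flat $A$-module with a linear action of a group or a Lie algebra. Write $\h^i$ for the corresponding cohomology.
\begin{enumerate}
\item If $\h^1(F\otimes k)=0$, then $\h^0(F)$ is flat, and $\h^0(F)\otimes N=\h^0(F\otimes N)$ for all finite $A$-modules $N$.
\item An $A$-linear map $F'\to F$ that is bijective modulo $\fm$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on the length, $\h^1(F\otimes N)=0$ for all finite $N$. So the functor $N\mapsto\h^0(F\otimes N)$ is exact, and a presentation of $N$ identifies it with $\h^0(F)\otimes N$.

(2) The map is onto because $\fm$ is nilpotent. Its kernel $K$ satisfies $K=\fm K$ by flatness of $F$, so $K=0$.
\end{proof}

\begin{parraf}\label{depth}
From now on $S=k[x_0,\dots,x_n]$, $\PP=\Proj S$, and $Y\subsetneq\PP$ is a connected closed subset of positive dimension, with radical ideal $I\subset S$. Put $\FP=\PP_{/Y}$. The \emph{formal depth} of $Y$ is
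\[
\delta=\delta(Y):=n-\max\{j\mid\CH^j_Y(\CO_\PP)\neq0\}.
\]
We have $1\le\delta\le n-1$, the first inequality being the Hartshorne--Lichtenbaum theorem. If $Y$ is a local complete intersection, then $\delta=\dim Y$. By \cite[Corollary 2.11]{O1} and \cite[III.5.5]{PS}, $\delta\ge2$ if, and only if, for every closed point $y\in Y$ the ring $\widehat\CO_{Y,y}$ has dimension at least $2$ and connected punctured spectrum.

For a vector bundle $\CE$ on $\PP$, formal duality \cite[III.3.3]{H1} gives
\begin{equation}\label{duality}
\h^i(\FP,\widehat\CE)\simeq\h^{n-i}_Y(\PP,\CE^\vee(-n-1))^\vee .
\end{equation}
\end{parraf}

The next lemma goes back to \cite{O1} and \cite{HS}.

\begin{lem}\label{vanish}
$\h^i(\FP,\CO(m))=0$ for $i<\delta$ and $m<0$.
\end{lem}

\begin{proof}
By (\ref{duality}) we must show that $\h^j_Y(\PP,\CO(l))=0$ for $j>n-\delta$ and $l\ge-n$. There is an exact sequence
\begin{equation}\label{loccoh}
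\h^j_{S_+}(S)\to\h^j_I(S)\to\bigoplus_l\h^j_Y(\PP,\CO(l))\to\h^{j+1}_{S_+}(S),
\end{equation}
whose outer terms vanish in degrees $\ge-n$. For $j>n-\delta$ the module $\h^j_I(S)$ is supported at $S_+$. By \cite[\S5]{MZ}, such a local cohomology module is, as a graded module, a direct sum of copies of $\h^{n+1}_{S_+}(S)$. Hence it also vanishes in degrees $\ge-n$.
\end{proof}

\begin{parraf}
Let $D$ be the graded ring of differential operators of $S$. It is generated over $S$ by the divided derivatives $\partial^{[a]}$, $a\in\mathbb N^{n+1}$, of degree $-|a|$. For a $D$-module $G$ we denote by $G^\nabla$ the subspace killed by all $\partial^{[a]}$ with $a\ne0$.
\end{parraf}

\begin{lem}\label{taylor}
If $G$ is a graded $D$-module with $G_m=0$ for $m\ll0$, then $S\otimes_kG^\nabla\to G$ is an isomorphism.
\end{lem}

\begin{proof}
The sum $e(g)=\sum_a(-x)^a\partial^{[a]}g$ is finite. The Leibniz rule and the binomial theorem give $e(g)\in G^\nabla$ and $g=\sum_ax^ae(\partial^{[a]}g)$. For $g\in G^\nabla$, the element $e(\partial^{[a]}(x^bg))$ is $g$ if $a=b$ and zero otherwise. So $g\mapsto\sum_ax^a\otimes e(\partial^{[a]}g)$ is the inverse map.
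\end{proof}

\section{The unipotent tower}\label{s2}

Let $\Gamma$ be the group of the Introduction. We denote by $U=\varprojlim U_\alpha$ its Malcev completion over $\CC$ if $k=\CC$, and its maximal pro-$p$ quotient if $\operatorname{char}k=p$. Thus $U_\alpha$ is a unipotent algebraic group, with Lie algebra $\fu_\alpha$, or a finite $p$-group. In both cases we regard it as a smooth affine group scheme over $\Lambda$.

\begin{parraf}
We define a category $\T$. An object consists of a formal scheme $\FT$ over $\Lambda$, of pseudo finite type over some ring in $\art$, an invertible sheaf $\CM$ on $\FT$, and a $k$-morphism $g\colon\FT_\red\to Y$. If $k=\CC$, the data also include an isomorphism $\CM|_{\FT_\red}\simeq g^*\CO(1)$. An arrow is a $\Lambda$-morphism $q\colon\FT'\to\FT$ together with an isomorphism $q^*\CM\simeq\CM'$, compatible with the data on the reduced schemes.

The pair $(\FP,\CO(1))$ is an object of $\T$. A deformation of a pair $(\FT,\CM)$ in $\T$ is again in $\T$, since it has the same reduced scheme. We shall construct a tower of left $U_\alpha$-torsors $\E_\alpha(\FT)\to\FT$, together with isomorphisms
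\begin{equation}\label{crystal}
\E_\alpha(\FT')\simeq\FT'\times_\FT\E_\alpha(\FT)
\end{equation}
for all arrows of $\T$, compatible with composition.
\end{parraf}

\begin{parraf}
Suppose $\operatorname{char}k=p$, and let $Y_\alpha\to Y$ be the connected \'etale cover with group $U_\alpha$. We define $\E_\alpha(\FT)$ as the unique \'etale cover of $\FT$ that lifts $g^*Y_\alpha$. Uniqueness gives (\ref{crystal}). The sheaf $\CM$ plays no role.
\end{parraf}

\begin{parraf}
Suppose $k=\CC$. A \emph{conical connection} on a vector bundle $\CV$ over $\FP$ is a family of commuting $\CC$-linear operators $\partial_0,\dots,\partial_n$ of degree $-1$ on $\bigoplus_m\CV(m)$, satisfying the Leibniz rule with respect to the operators $\partial/\partial x_i$ on $\bigoplus_m\CO_\FP(m)$. It is \emph{unipotent} if it is an iterated extension of copies of $\CO_\FP$.

Let $\FC$ be the completion of $\mathbb A^{n+1}\setminus0$ along $C$, with projection $\pi\colon\FC\to\FP$. A conical connection is the same as a homogeneous integrable connection on $\pi^*\CV$. The Euler operator $\theta=\sum x_i\partial_i$ need not kill $\CV$. In the unipotent case, $\theta-m$ is nilpotent on $\CV(m)$.
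\end{parraf}

\begin{propo}\label{rh}
There is an exact tensor equivalence between unipotent conical connections and finite-dimensional representations of $U$.
\end{propo}

\begin{proof}
Let $\mathrm{DR}(\CV)$ be the part of degree zero of the de Rham complex of $\pi^*\CV$. Its hypercohomology groups in degrees $0$ and $1$ are $\Hom(\CO,\CV)$ and $\ext^1(\CO,\CV)$, computed among conical connections.

By \cite[IV.1.1]{H2}, the formal analytic de Rham complex of $\FC$ resolves the constant sheaf on $C(\CC)$, and the algebraic one computes $\h^\bullet(C(\CC),\CC)$. The first assertion and induction on the rank show that the analytic de Rham complex of a unipotent $\pi^*\CV$ resolves a unipotent local system $V$, which spans the bundle. We obtain an exact tensor functor $\CV\mapsto V$ that reflects exactness, and natural maps
\[
\mathbb H^i(\FP,\mathrm{DR}(\CV))\to\h^i(C(\CC),V).
\]
These are bijective for $\CV=\CO$ by the second assertion. Indeed, $\FC$ is locally $\FP\times\mathbb G_m$, and contraction with $\theta$, divided by the degree, is a contracting homotopy for the forms of nonzero degree. By the five lemma the maps are bijective for all unipotent $\CV$.

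The case $i=0$ gives full faithfulness. The case $i=1$ gives essential surjectivity onto unipotent local systems, by induction on the rank. These local systems are the representations of $U$.
\end{proof}

\begin{parraf}
Let $\CV$ be a conical connection and $\FT\in\T$. Locally the sections $g^*x_i$ lift to sections $s_i$ of $\CM$. These define an arrow $s\colon\FT\to\FP$ of $\T$. If $s'$ is another choice, then $s'-s$ is topologically nilpotent, and the Taylor series
\[
s'^*v\longmapsto\sum_a\frac{(s'-s)^a}{a!}\,s^*(\partial^av)
\]
is an isomorphism $s'^*\CV\to s^*\CV$. Here $(s'-s)^a$ is a section of $\CM^{|a|}$ and $\partial^av$ is a section of $\CV(-|a|)$. These isomorphisms satisfy the cocycle condition because the $\partial_i$ commute. This is Grothendieck's passage from connections to crystals \cite{G}, applied on the cone.

Gluing yields a vector bundle $\CV_\FT$. The functor $\CV\mapsto\CV_\FT$ is exact, and commutes with tensor products and with pullback along the arrows of $\T$. By Proposition \ref{rh} and Tannaka duality on each scheme of definition, its restriction to the representations of $U_\alpha$ defines a torsor $\E_\alpha(\FT)$ satisfying (\ref{crystal}).
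\end{parraf}

\begin{parraf}\label{points}
We return to arbitrary $k$. The formal scheme $\E_\alpha(\FT)$ is an object of $\T$ through its projection to $\FT$. By (\ref{crystal}), an arrow $\FQ\to\E_\alpha(\FT)$ is the same as a pair
\[
(q,\sigma),\qquad q\in\Hom_\T(\FQ,\FT),\quad\sigma\text{ a section of }\E_\alpha(\FQ)\to\FQ .
\]
Notice that the set of possible $\sigma$ depends neither on $q$ nor on $\FT$. The \emph{standard action} of $u\in U_\alpha(\FQ)$ is $(q,\sigma)\mapsto(q,u\sigma)$.
\end{parraf}

\begin{parraf}\label{algebra}
We define an $\CO_\FT$-algebra $\CB_{\FT,\alpha}$ of functions on $\E_\alpha(\FT)$. If $\operatorname{char}k=p$, it consists of all functions. If $k=\CC$, it consists of those killed by a power of $\fu_\alpha$. In that case it is locally $\CO_\FT\otimes\CO(U_\alpha)$, the tensor product being uncompleted. Put $\CB_\FT=\varinjlim\CB_{\FT,\alpha}$. It is a filtered union of vector bundles, and its formation commutes with pullback in $\T$.

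We write $\CB=\CB_\FP$. It is the union of the bundles attached to the finite-dimensional subrepresentations of the regular representation of $U$ over $\FF$. Each of them is an iterated extension of copies of $\CO_\FP$.
\end{parraf}

\section{Cohomology of the tower}\label{s3}

\begin{propo}\label{cohP}
Assume $\delta\ge2$. Then:
\begin{enumerate}
\item $S\otimes_k\h^i(\FP,\CB)\to\bigoplus_m\h^i(\FP,\CB(m))$ is bijective for $i<\delta$;
\item $\h^0(\FP,\CB)=k$ and $\h^1(\FP,\CB)=0$.
\end{enumerate}
\end{propo}

\begin{proof}
By Lemma \ref{vanish}, every iterated extension $\CV$ of copies of $\CO_\FP$ satisfies
\begin{equation}\label{neg}
\h^i(\FP,\CV(m))=0\qquad(i<\delta,\ m<0).
\end{equation}
The same holds for $\CB$, because cohomology on a noetherian space commutes with filtered colimits.

(1) The ring $D$ acts on $\bigoplus_m\CB(m)$. If $k=\CC$, it acts through the conical connection. If $\operatorname{char}k=p$, it acts because differential operators extend uniquely to completions and to \'etale covers. So $G=\bigoplus_m\h^i(\FP,\CB(m))$ is a graded $D$-module without negative degrees, and $G=S\otimes G^\nabla$ by Lemma \ref{taylor}.

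It remains to see that $G^\nabla$ vanishes in each degree $m>0$. If $k=\CC$, the operator $\theta$ kills $G^\nabla$ while $\theta-m$ is locally nilpotent on $G_m$. If $\operatorname{char}k=p$, expanding the substitution $x\mapsto(1+t)x$ shows that $\sum_{|a|=r}x^a\partial^{[a]}$ acts on $\CB(m)$ as $\binom mr$. For $r=m$ this operator is the identity on $G_m$ and kills $G^\nabla$.

(2) Suppose $k=\CC$, and let $\CV$ be a unipotent conical connection. Every global section of $\CV$ is horizontal, since $\h^0(\CV(-1))=0$. Therefore $\h^0(\CB)=\CO(U)^U=\CC$.

Consider an extension of vector bundles $0\to\CV\to\CE\to\CO\to0$. The families of operators $\partial_i$ on $\CE$ that satisfy the Leibniz rule and are compatible with this sequence form a torsor under $\CV(-1)^{n+1}$. By (\ref{neg}) there is a global one. Its commutators are linear maps $\CO\to\CV(-2)$, so they vanish. Hence every class in $\h^1(\FP,\CV)$ comes from an extension of representations of $U$. Since $\CO(U)$ is an injective representation, $\h^1(\CB)=0$.

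Suppose $\operatorname{char}k=p$. Put $\FP_\alpha=\E_\alpha(\FP)$ and $H=\h^i(\FP_\alpha,\CO)$, with $i\le1$, and let $F$ be the absolute Frobenius. The monomial basis shows that $F_*\CO_\PP$ is the direct sum of $\CO_\PP$ and of line bundles of negative degree. Its pullback to $\FP_\alpha$ is $F_*\CO_{\FP_\alpha}$. So $F$ is bijective on $H$, by (\ref{neg}).

We claim that the restriction $H\to\h^i(Y_\alpha,\CO)$ is injective. Frobenius is surjective on its image, which is finite-dimensional, so it is bijective there. Hence $F$ is bijective on the kernel $K$. The image of $F^eK$ is zero on the thickening defined by $I^{[p^e]}$, because $F^e\colon\CO\to\CO/I^{[p^e]}\CO$ factors through $\CO_{Y_\alpha}$. Since $K=F^eK$ for all $e$, and $H$ is the inverse limit of the cohomology of these thickenings, $K=0$.

For $i=0$ we get $H=k$. For $i=1$, the space $H$ is finite-dimensional with bijective Frobenius, so it is spanned by fixed classes. If the cocycle $(a_{st})$ represents one of them, then $a_{st}^p-a_{st}=b_s-b_t$ for some cochain $(b_s)$. The equations $z_s^p-z_s=b_s$ and $z_s-z_t=a_{st}$ define a $\mathbb Z/p$-torsor over $\FP_\alpha$ on which the class vanishes. This torsor has a section over some $\FP_\beta$. Thus $\h^1(\CB)=0$.
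\end{proof}

\begin{parraf}\label{setting}
Let $f\colon X\to\PP$ be a finite morphism and $L=f^*\CO(1)$. Let $(\FX,\CL)$ be the completion of $(X,L)$ along $Z=f^{-1}(Y)$. It is an object of $\T$ over $\FP$. We denote by $\depth X$ the least depth of a local ring of $X$ at a closed point. Until the end of Section \ref{s4} we assume
\begin{equation}\label{hyp}
\depth X+\delta\ge n+2 .
\end{equation}
In particular $\delta\ge2$.
\end{parraf}

\begin{propo}\label{cohX}
The pullback $\h^i(X,L^m)\to\h^i(\FX,\CB_\FX\otimes\CL^m)$ is bijective for $i=0,1$ and all $m$.
\end{propo}

\begin{proof}
Fix a finite affine cover of $\PP$ and put $H=\bigoplus_{i<\delta}\h^i(\FP,\CB)[-i]$. Represent a basis of $H$ by \v Cech cocycles. For $\CF$ coherent on $\PP$, cup product with them gives a map of complexes
\[
\check C(\PP,\CF)\otimes_kH\to\check C(\FP,\widehat\CF\otimes\CB).
\]
Its cone $Q(\CF)$ is an exact functor of $\CF$, because $\CB$ is flat over $\CO_\PP$.

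For $\CF=\CO(m)$ the source has no cohomology in degree $\delta$, since $\delta<n$. So Proposition \ref{cohP}(1) shows that the cohomology of $Q(\CO(m))$ lies in degrees $\ge\delta$. A vector bundle $\CE$ has a finite \emph{right} resolution by sums of sheaves $\CO(m)$, obtained by dualizing a resolution of $\CE^\vee$. Hence the cohomology of $Q(\CE)$ also lies in degrees $\ge\delta$.

By the Auslander--Buchsbaum formula, $f_*L^m$ has a left resolution by vector bundles of length $n-\depth X$. Therefore the cohomology of $Q(f_*L^m)$ lies in degrees $\ge\delta-n+\depth X\ge2$. The result follows from Proposition \ref{cohP}(2).
\end{proof}

\section{Deformation of formal completions}\label{s4}

\begin{parraf}
Let $\Def^\Gamma_{X,L}(A)$ be the groupoid of triples $(X_A,L_A,\rho)$, where $(X_A,L_A)\in\Def_{X,L}(A)$ and $\rho$ is a homomorphism from $\Gamma$ to the automorphism group of this object. Recall that such automorphisms are the identity modulo $\fm$. If $\operatorname{char}k=p$, we require that $\rho$ have open kernel. The arrows are the equivariant ones. The groupoid $\Def^\Gamma_X(A)$ is defined likewise.

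If $k=\CC$, the automorphism group is the exponential of the Lie algebra of $A$-derivations of degree zero of $\bigoplus_mL_A^m$ that vanish modulo $\fm$. This Lie algebra is nilpotent and finite-dimensional. If $\operatorname{char}k=p$, the automorphism group is killed by a power of $p$. So in both cases giving $\rho$ amounts to giving an action of some $U_\alpha$ on $(X_A,L_A)$ that is trivial modulo $\fm$.

Let $\widehat X_A$ be the completion of $X_A$ along $Z$, with the sheaf $\widehat L_A$. The action morphism $U_\alpha\times\widehat X_A\to\widehat X_A$ agrees with the projection modulo $\fm$, so it is an arrow of $\T$. With the notation of \ref{points}, we can therefore define the \emph{diagonal action} on $\E_\alpha(\widehat X_A)$ by
\[
u\cdot(q,\sigma)=(\rho(u)q,u\sigma).
\]
It acts also on the pullback of $\widehat L_A$, and it is the standard action modulo $\fm$.
\end{parraf}

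\begin{propo}[Twisting]\label{twist}
Let $(X_A,L_A,\rho)\in\Def^\Gamma_{X,L}(A)$. The functions on $\E_\alpha(\widehat X_A)$ and the sections of the pullback of $\widehat L_A$ that are invariant under the diagonal action define an object $(\FX_\rho,\CL_\rho)$ of $\Def_{\FX,\CL}(A)$. It is independent of $\alpha$ and compatible with base change. Moreover, there are natural isomorphisms in $\T$
\[
\varepsilon\colon\E_\alpha(\widehat X_A)\xrightarrow{\ \sim\ }\E_\alpha(\FX_\rho)
\]
that are the identity modulo $\fm$, carry the diagonal action to the standard one, and identify $\CB_{\FX_\rho}$ with $\CB_{\widehat X_A}$.
\end{propo}

\begin{proof}
Let $W\subset Z$ be an affine open subset on which $\CL$ is trivial, and put $R=\CO_\FX(W)$. Let $R'$ be the ring of functions of $\E_\alpha(\FX)$ over $W$. If $\operatorname{char}k=p$, Galois descent gives $\h^0(U_\alpha,R')=R$ and $\h^1(U_\alpha,R')=0$.

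If $k=\CC$, the torsor is trivial over $W$, and $R'$ is a ring of restricted power series over $R$. The cohomology $\h^\bullet(\fu_\alpha,R')$ is its continuous de Rham cohomology over $R$. By termwise integration, this is $R$ in degree $0$ and zero in higher degrees. Moreover, invariants under $U_\alpha$ and under $\fu_\alpha$ agree. This can be checked modulo the powers of the largest ideal of definition, where the actions are rational representations.

By Lemma \ref{flat}(1), the diagonal invariants form $A$-flat sheaves $\CO_\rho$ and $\CL_\rho$ on $Z$. They commute with base change and reduce to $\CO_\FX$ and $\CL$. Applying \ref{defs}(1) to the $\fm$-adic filtration, we see that $\FX_\rho=(Z,\CO_\rho)$ is a formal scheme. The sheaf $\CL_\rho$ is invertible by Lemma \ref{flat}(2). Increasing $\alpha$ does not change the invariants, because the kernel of $U_\beta\to U_\alpha$ acts in the standard way.

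The inclusions of the invariants define an invariant arrow $r\colon\E_\alpha(\widehat X_A)\to\FX_\rho$ of $\T$, which is the projection to $\FX$ modulo $\fm$. Using \ref{points}, put
\[
\varepsilon(q,\sigma)=(r(q,\sigma),\sigma).
\]
This $A$-morphism is the identity modulo $\fm$, so it is an isomorphism by Lemma \ref{flat}(2). It carries the diagonal action to the standard one because $r$ is invariant.

The last assertion needs a proof only for $k=\CC$. The diagonal action of $\fu_\alpha$ is the sum of the standard action and of an action induced by $\rho$. The two summands commute. The second consists of $A$-linear operators that vanish modulo $\fm$, so it is nilpotent. Hence a function is killed by a power of $\fu_\alpha$ for the diagonal action if, and only if, the same holds for the standard action.
\end{proof}

\begin{propo}[Holonomy]\label{holonomy}
Choose $m_0>0$ such that $\h^1(X,L^m)=0$ for $m\ge m_0$. Given $(\FX_A,\CL_A)\in\Def_{\FX,\CL}(A)$, put
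\[
B=A\oplus\bigoplus_{m\ge m_0}\h^0(\FX_A,\CB_{\FX_A}\otimes\CL_A^m),\quad X_A=\Proj B,\quad L_A=\CO_{X_A}(1).
\]
The standard action on $B$ defines an object $(X_A,L_A,\rho)$ of $\Def^\Gamma_{X,L}(A)$, and there is a natural isomorphism $(\FX_A,\CL_A)\simeq(\FX_\rho,\CL_\rho)$.
\end{propo}

\begin{proof}
The sheaf $\CB_{\FX_A}\otimes\CL_A^m$ is $A$-flat with reduction $\CB_\FX\otimes\CL^m$. By Proposition \ref{cohX} and Lemma \ref{flat}(1), the ring $B$ is $A$-flat and
\[
B\otimes_Ak=k\oplus\bigoplus_{m\ge m_0}\h^0(X,L^m).
\]
Since $\fm$ is nilpotent, $B$ is finitely generated. So $X_A$ is a deformation of $X$. The sheaves $\CO_{X_A}(m)$ are flat over $A$ with reduction $L^m$. By Lemma \ref{flat}(2), $L_A$ is invertible and $\CO_{X_A}(m)=L_A^m$.

Choose $\alpha$ such that a finite set of generators of $B$ is defined on $\E_\alpha(\FX_A)$. Then $U_\alpha$ acts on $B$, and it acts trivially on $B\otimes k$. This defines $\rho$.

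For large $m$ the sections in $B_m$ generate the pullback of $\CL_A^m$ to $\E_\alpha(\FX_A)$, because they do so modulo $\fm$. They define an equivariant morphism $d\colon\E_\alpha(\FX_A)\to X_A$ and an equivariant map from $d^*L_A$ to the pullback of $\CL_A$. Modulo $\fm$, the morphism $d$ is the composition $\E_\alpha(\FX)\to\FX\to X$ and the map of line bundles is the identity. Hence $d$ factors through an arrow $\E_\alpha(\FX_A)\to\widehat X_A$ of $\T$.

Using \ref{points} again, consider
\[
\E_\alpha(\FX_A)\to\E_\alpha(\widehat X_A),\qquad(q,\sigma)\mapsto(d(q,\sigma),\sigma).
\]
It is the identity modulo $\fm$, so it is an isomorphism. Since $d$ is equivariant, it carries the standard action to the diagonal one. Taking invariants gives $(\FX_A,\CL_A)\simeq(\FX_\rho,\CL_\rho)$.
\end{proof}

\begin{thm}\label{main}
Let $f\colon X\to\PP^n$ be finite, and assume $\depth X+\delta(Y)\ge n+2$. For every $A\in\art$, twisting is an equivalence of groupoids
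\[
\Def^\Gamma_{X,L}(A)\xrightarrow{\ \sim\ }\Def_{\FX,\CL}(A),
\]
compatible with base change. If $\operatorname{char}k=p$, it also gives an equivalence $\Def^\Gamma_X(A)\simeq\Def_\FX(A)$.
\end{thm}

\begin{proof}
The constructions of Propositions \ref{twist} and \ref{holonomy} are functorial. By the latter, holonomy followed by twisting is isomorphic to the identity.

Conversely, take $(X_A,L_A,\rho)$ and $m\ge m_0$. The pullback
\[
\h^0(X_A,L_A^m)\to\h^0(\widehat X_A,\CB_{\widehat X_A}\otimes\widehat L_A^m)
\]
is bijective by Proposition \ref{cohX} and Lemma \ref{flat}. It carries $\rho$ to the diagonal action. Through $\varepsilon$, the target is identified with $\h^0(\FX_\rho,\CB_{\FX_\rho}\otimes\CL_\rho^m)$ with its standard action. These identifications are multiplicative and natural. Taking $\Proj$, we find that the holonomy of $(\FX_\rho,\CL_\rho)$ is $(X_A,L_A,\rho)$.

Suppose now $\operatorname{char}k=p$. The torsors do not depend on the line bundles, so everything above holds with $L$ replaced by a positive power. For the same reason, $\FX_\rho$ depends only on $(X_A,\rho)$. Choose $e$ such that $p^e$ kills the group $1+\fm R$ for every $A$-algebra $R$. Lifting a unit and raising it to the power $p^e$ gives a well defined homomorphism $(R/\fm R)^\times\to R^\times$. Therefore $L^{p^e}$ and $\CL^{p^e}$ have canonical liftings to all deformations, compatible with all $A$-morphisms. In particular they are compatible with group actions and with $\varepsilon$. The two preceding arguments, applied with these liftings, prove the last assertion.
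\end{proof}

\begin{cor}
The completion functor $\Def_{X,L}\to\Def_{\FX,\CL}$ is fully faithful, and its essential image consists of the deformations with trivial holonomy. It is an equivalence if, and only if, $\h^1(Y,\FF)=0$.
\end{cor}

\begin{proof}
Completion is twisting by the trivial action, which gives the first assertion. We have $\Hom(\Gamma,\FF)=\h^1(Y,\FF)$, with continuous homomorphisms and \'etale cohomology if $\operatorname{char}k=p$. For $k=\CC$ this follows from the Gysin sequence of $C\to Y$, since the hyperplane class is not zero. If this group vanishes, then $U=1$. Otherwise a nonzero character gives a nontrivial action by scalars on $L\otimes k[\epsilon]$.
\end{proof}

\section{The case of projective space}\label{s5}

For an affine group scheme $G$ over $\Lambda$, put $\widehat G(A)=\ker(G(A)\to G(k))$. Let $\Rep_G(A)$ be the groupoid of homomorphisms $\Gamma\to\widehat G(A)$ under conjugation by $\widehat G(A)$. As before, kernels are required to be open if $\operatorname{char}k=p$.

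\begin{thm}\label{proj}
If $\delta(Y)\ge2$, there are equivalences
\[
\Def_\FP(A)\simeq\Rep_{\PGL_{n+1}}(A)\qquad(A\in\art),
\]
compatible with base change.
\end{thm}

\begin{proof}
Condition (\ref{hyp}) holds for $X=\PP$, and all deformations of $\PP$ and of $(\PP,\CO(1))$ are trivial. So in characteristic $p$ the result is part of Theorem \ref{main}.

Let $k=\CC$. Theorem \ref{main} gives $\Def_{\FP,\CO(1)}\simeq\Rep_{\GL_{n+1}}$. Let $v$ be the standard generator of $\omega_\PP(n+1)$. Call \emph{volume form} on a deformation $(\FP_A,\CL_A)$ a generator of $\omega_{\FP_A/A}\otimes\CL_A^{n+1}$ that lifts $v$. This makes sense by \ref{defs}(2). Raising to the power $n+1$ is bijective on $1+\fm\CO_{\FP_A}$. Hence $\Def_\FP(A)$ is equivalent to the groupoid of pairs $(\FP_A,\CL_A)$ with a volume form.

We determine the volume forms on a twist $(\FP_\rho,\CL_\rho)$. The formal scheme $\E=\E_\alpha(\widehat\PP_A)$ is a torsor over $\widehat\PP_A$ for the standard action, and over $\FP_\rho$ for the diagonal one. A bi-invariant top form on $U_\alpha$ identifies $\omega_{\E/A}$ with the pullback of the canonical sheaf of either base. Both identifications are equivariant for the diagonal action, and they agree modulo $\fm$. So volume forms on $\FP_\rho$ correspond to diagonally invariant sections $b\,v$, where $b$ is a function on $\E$ congruent to $1$ modulo $\fm$.

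The Lie algebra $\fu_\alpha$ acts on $v$ by scalars in $\fm$. The same is then true for $b$, so $b$ is a global section of $\CB_{\widehat\PP_A}$ by Proposition \ref{twist}. Proposition \ref{cohP}(2) and Lemma \ref{flat} give $b\in A$. Thus volume forms on $\FP_\rho$ correspond to $\rho$-invariant volume forms on $\PP_A$.

The group $\widehat{\GL}_{n+1}(A)$ acts transitively on the volume forms of $\PP_A$, through the determinant. We conclude that $\Def_\FP\simeq\Rep_{\SL_{n+1}}$. Finally, $\widehat{\SL}_{n+1}=\widehat{\PGL}_{n+1}$ in characteristic zero.
\end{proof}

The hypothesis on the depth is necessary.

\begin{propo}\label{infinite}
If $\delta(Y)=1$, then $\ext^1(\widehat\CL_{\FP/k},\CO_\FP)$ is infinite-dimensional.
\end{propo}

\begin{proof}
Put $M=\h^{n-1}_I(S)$, and let $N$ be its quotient by the $S_+$-torsion submodule. Then $N$ is a graded $D$-module, torsion over $S$ and without $S_+$-torsion. It is nonzero because $\delta=1$.

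We claim that every $N_l$ is infinite-dimensional. By Lemma \ref{taylor}, $N$ is nonzero in arbitrarily low degrees. Having no $S_+$-torsion, it is nonzero in all degrees. Suppose that $N_l$ is finite-dimensional. Its annihilator $J\subset S$ is then a nonzero homogeneous ideal. For $i\ne j$ the operators $x_i^r\partial_j^{[r]}$ preserve $N_l$. By the Leibniz rule and induction on $r$, they preserve $J$. So $J$ is stable under the substitutions $x_j\mapsto x_j+tx_i$, which generate $\SL_{n+1}(k)$. It follows that $J$ contains a power of $S_+$, a contradiction.

By (\ref{duality}), $\h^1(\FP,T_\FP)$ is dual to $\h^{n-1}_Y(\PP,\Omega^1_\PP(-n-1))$. By the Euler sequence and (\ref{loccoh}), the latter space maps onto
\[
K=\ker\big((x_0,\dots,x_n)\colon M_{-n-2}^{\,n+1}\to M_{-n-1}\big).
\]
For $\mu\in M_{-n-3}$ and $i\ne j$, the space $K$ contains the Koszul relation with entries $x_j\mu$ and $-x_i\mu$. If $K$ were finite-dimensional, so would be every $x_iN_{-n-3}$. But $N_{-n-3}$ embeds in the direct sum of these spaces, and this contradicts the claim.
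\end{proof}

\begin{cor}\label{hull}
The functor of isomorphism classes of deformations of $\FP$ has a hull if, and only if, $\delta(Y)\ge2$. In that case the hull is the complete local $\Lambda$-algebra $R$ that prorepresents
\[
A\longmapsto\Hom(\Gamma,\widehat{\PGL}_{n+1}(A)).
\]
Its tangent space is $\h^1(Y,\FF)\otimes_\FF\mathfrak{pgl}_{n+1}(k)$. In particular, $\FP$ is rigid if, and only if, $\delta(Y)\ge2$ and $\h^1(Y,\FF)=0$.
\end{cor}

\begin{proof}
If $\delta=1$, there is no hull by Proposition \ref{infinite}. Let $\delta\ge2$. The ring $R$ exists and is noetherian, because $U$ is topologically finitely generated. For $\operatorname{char}k=p$ it is the framed version of Mazur's deformation ring \cite{M}. The map from homomorphisms to their conjugacy classes is smooth, since $\PGL_{n+1}$ is smooth. It is bijective over $k[\epsilon]$, where $\widehat{\PGL}_{n+1}$ is commutative. Now apply Theorem \ref{proj}.
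\end{proof}

\begin{cor}\label{alg}
Assume $\delta(Y)\ge2$. A deformation $\FP_A$ of $\FP$ is isomorphic to a completion of a separated $A$-scheme of finite type if, and only if, the corresponding representation $\Gamma\to\PGL_{n+1}(A)$ is trivial.
\end{cor}

\begin{proof}
The trivial representation corresponds to the completion of $\PP_A$. Conversely, let $\FP_A$ be a completion of $W_A$. After shrinking, $W_A$ is flat over $A$ and its closed fiber $W$ is smooth and connected.

By \cite[Theorem 3.3]{HM}, every meromorphic function on $\FP$ is rational. So $\FP\to W$ is induced by a rational map $\PP\dashrightarrow W$. By faithful flatness of completion, this map is defined and \'etale on an open neighborhood $V\subset\PP$ of $Y$. Lift it to an \'etale morphism $V_A\to W_A$. The completion of $V_A$ along $Y$ is $\FP_A$, by Lemma \ref{flat}(2).

The set $\PP\setminus V$ misses $Y$, and $\dim Y\ge2$, so it has codimension at least $3$. Therefore $\h^1(V,T_V)=\h^1(\PP,T_\PP)=0$. Thus $V_A$ is a trivial deformation, and so is $\FP_A$. By Theorem \ref{proj} the representation is trivial.
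\end{proof}

\begin{cor}\label{quad}
Let $k=\CC$, and let $Y$ be smooth of dimension at least $2$, with hyperplane class $h$. The hull of $\FP$ is the complete local ring at the origin of the scheme
\[
\{a\in\h^1(Y,\CC)\otimes\mathfrak{sl}_{n+1}\mid[a,a]=0\text{ in }(\h^2(Y,\CC)/\CC h)\otimes\mathfrak{sl}_{n+1}\}.
\]
\end{cor}

\begin{proof}
The space $C(\CC)$ retracts onto a circle bundle over $Y$, and $Y$ is formal \cite{DGMS}. So the de Rham algebra of this circle bundle is quasi-isomorphic to $\h^\bullet(Y,\CC)\otimes\bigwedge(\eta)$, with $\eta$ of degree $1$ and $d\eta=h$. By Corollary \ref{hull} and \cite{GM}, the hull is given by the Maurer--Cartan equation in the tensor product of this algebra with $\mathfrak{sl}_{n+1}$. For an element $a+\eta\otimes w$ the equation reads
\[
h\otimes w+\tfrac12[a,a]=0,\qquad[w,a]=0 .
\]
The first condition determines $w$ and imposes the stated equations on $a$. Together with the Jacobi identity it gives $h\cup[w,a]=0$. Cup product with $h$ is injective on $\h^1(Y,\CC)$ by the hard Lefschetz theorem, so the second condition follows from the first.
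\end{proof}

\begin{rem}
For an abelian surface we obtain the scheme of quadruples $(A_1,B_1,A_2,B_2)$ of traceless matrices with $[A_1,B_1]=[A_2,B_2]$ and the other four brackets equal to zero. The group $\pi_1(Y)$ would give only commuting quadruples. Thus the cone cannot be replaced by $Y$ in the definition of $\Gamma$.
\end{rem}

\begin{cor}\label{univ}
Let $G$ be a finitely presented group. There is a union of coordinate subspaces $Y$ in some $\PP^n$ such that, for every $k$, the hull of $\FP$ is the complete local ring of the $\Lambda$-scheme $\Hom(G,\PGL_{n+1})$ at the trivial representation over $k$.
\end{cor}

\begin{proof}
Let $\Delta$ be a triangulated closed connected $4$-manifold with fundamental group $G$ and vertices $0,\dots,n$. Let $Y$ be the union of the coordinate subspaces indexed by the faces of $\Delta$. Its components have dimension $4$. At a coordinate point, the punctured formal neighborhood in $Y$ is connected because the link of the vertex is connected. At any other point, all the components through it contain a common line. So $\delta(Y)\ge2$.

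Let $k=\CC$. The open sets $C\cap\{x_i\ne0\}$ have nerve $\Delta$, and their nonempty intersections are connected. The fundamental group of each is generated by a circle in a coordinate axis. This circle is contractible in a punctured coordinate plane contained in $C$. So van Kampen's theorem gives $\Gamma=G$.

Let $\operatorname{char}k=p$. The components of $Y$ and their nonempty intersections are projective spaces, and their nerve is homotopy equivalent to $\Delta$. By descent of \'etale covers \cite[IX]{SGA1}, $\Gamma$ is the profinite completion of $G$. Finitely generated subgroups of $\widehat{\PGL}_{n+1}(A)$ are finite, since this group is nilpotent and torsion. So $\Gamma$ and $G$ have the same representations in it.

In both cases Corollary \ref{hull} applies.
\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

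\bibitem[FLP]{FLP} M. Falla Luza, F. Loray, J. V. Pereira, \emph{Submanifolds with ample normal bundle}, arXiv:2303.12553.

\bibitem[F1]{F1} G. Faltings, \emph{Algebraisation of some formal vector bundles}, Ann. of Math. 110 (1979).

\bibitem[F2]{F2} G. Faltings, \emph{Formale Geometrie und homogene R\"aume}, Invent. Math. 64 (1981).

\bibitem[Go]{Go} W. Goldman, \emph{Geometric structures on manifolds and varieties of representations}, Contemp. Math. 74 (1988).

\bibitem[GM]{GM} W. Goldman, J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).

\bibitem[G]{G} A. Grothendieck, \emph{Crystals and the de Rham cohomology of schemes}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

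\bibitem[H1]{H1} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[H2]{H2} R. Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975).

\bibitem[HS]{HS} R. Hartshorne, R. Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. 105 (1977).

\bibitem[HM]{HM} H. Hironaka, H. Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968).

\bibitem[MZ]{MZ} L. Ma, W. Zhang, \emph{Eulerian graded $\mathcal D$-modules}, Math. Res. Lett. 21 (2014); arXiv:1210.8402.

\bibitem[M]{M} B. Mazur, \emph{Deforming Galois representations}, in: Galois groups over $\mathbb Q$, Springer, 1989.

\bibitem[N]{N} M. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. 91 (1982).

\bibitem[O1]{O1} A. Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973).

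\bibitem[O2]{O2} A. Ogus, \emph{On the formal neighborhood of a subvariety of projective space}, Amer. J. Math. 97 (1975).

\bibitem[P]{P} M. P\'erez Rodr\'{\i}guez, \emph{Deformation of formal schemes through local homology}, J. Algebra 445 (2016); arXiv version, February 2024.

\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[S]{S} M. Schlessinger, \emph{On rigid singularities}, Rice Univ. Studies 59 (1973).

\end{thebibliography}

\end{document}
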